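# Sharp asymptotics for domino tilings of Aztec-type domains, and the classification of their product formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chern and Yoshida studied weighted domino tilings of Aztec-type domains with step $m$, offset $a$ and weight $l$. Product formulas are known for four sporadic pairs $(m,l)$. We determine the asymptotics of the weighted count, up to a constant factor, for all $m\ge2$, all $a$ and all $l>1$, apart from one weight for each odd $m$. The growth rate is given by a Schwarz triangle function, and the power of $n$ is usually transcendental. We deduce that, for rational weights, the four known pairs are the only ones that admit a product formula.

## 1. Introduction

Fix integers $m\ge2$ and $a\ge0$. Corteel, Huang and Krattenthaler [CHK] attach to each partition two domains, of Type 1 and Type 2. Chen, Chern and Yoshida [CCY] study the partitions with parts $(m-1)i+a$, $0\le i<n$. Di Francesco's Aztec triangle [DF1] is the Type 1 domain with $m=2$, $a=1$.

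Three of the four kinds of dominoes carry positive weights $w_1,w_2,w_3$. Up to an explicit monomial, the weighted count depends only on $l=1+w_1w_2/w_3$. So we use the weights $(1,w,1)$ with $w=l-1>0$. Plain counting is $l=2$.

Put $\chi=0$ for Type 1 and $\chi=1$ for Type 2. By [CCY, §§2–3], the weighted count is
$$Z_n=\det_{0\le i,j<n}\left([u^{mi+a-j}]\,\frac{(w+u)^{j+\chi}}{(1-u)^{j+1}}\right).\tag{1}$$
By [CCY, Theorems 1.1, 1.2], this is, up to a factor 2, one of the binomial determinants of Koutschan, Krattenthaler and Schlosser [KKS].

### Previous results

The stated initial goal of [CCY] was to find product formulas for $Z_n$. They are known, for certain offsets, when
$$(m,l)\in\{(2,2),\ (2,4),\ (3,3),\ (4,2)\}.\tag{2}$$
The formula for the Aztec triangle was conjectured in [DF1] and proved in [KKS], [CHK] and [BC]. The pairs $(2,4)$ and $(3,3)$ are treated in [KKS]. Two formulas for $(4,2)$ were conjectured in [KKS] and proved in [CCY] by a very large computation.

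In these cases the asymptotics follow from Stirling's formula. For $m=2$, related vertex models are analysed in [DF2]. I know of no earlier asymptotics, even at leading order, for any other pair with $m\ge3$, and of no result excluding a product formula.

### New results

Define $\nu\in(0,1/m)$ and four further parameters by
$$\sin\pi\nu=\frac{\sin(\pi/m)}{\sqrt l},\quad \theta=\frac12+\nu,\quad b=\frac{a+1}m,\quad c=b-\frac{1+\chi}2,\quad s_0=c+\frac\theta2 .$$

The circle $w|x|^2+2\operatorname{Re}x=1$ meets the sides of the sector $0<\arg x<\pi/m$ at $x_*=1/(1+\sqrt l)$ and at a point $P$. It cuts the sector into an outer triangle $\Delta$ and an inner triangle $\Delta'$. By the law of sines, their angles at $P$ are $\pi\theta$ and $\pi(1-\theta)$.

Let $\zeta$ be the conformal map of $\Delta$ onto the upper half-plane with $\zeta(1)=0$ and $\zeta(x)\sim x^m$ at infinity. Put
$$\rho=l\,\zeta'(1),\qquad r=-\zeta(P),\qquad z_*=\zeta(x_*)/\zeta(P)\in(0,1).$$
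Put $B=r^b\sqrt{z_*}$ for Type 1 and $B=\rho\,r^{b-1}/m$ for Type 2.

**Theorem 1.** *If $s_0\notin\mathbb Z$, there is a constant $C>0$ such that*
$$Z_n\sim C\,\rho^{\binom n2}B^n\,n^{\kappa},\qquad \kappa=-\frac{s_0^2-s_0+\frac16}{2(1-\theta)}-\frac{\theta}{24}+\chi(1-b).$$

Since $4ms_0=4mc+m+2m\nu$ and $4mc$ is even, the hypothesis can fail only if $m$ is odd and $\nu=1/(2m)$, that is, $l=4\cos^2(\pi/2m)$.

We say that $(Z_n)$ *has a product formula* if, for some $d\ge1$, the quotient $Z_{n+d}Z_{n-d}/Z_n^2$ equals a rational function of $n$ for all large $n$ in some residue class modulo $d$. This covers every expression
$$\gamma_1^{n}\gamma_2^{n^2}\prod_{i=1}^n\prod_{h}\Gamma(p_hi+q_h)^{\pm1}\qquad(p_h\in\mathbb Q,\ q_h\in\mathbb C).$$
It also allows extra polynomial or factorial factors, and different formulas on different residue classes.

**Theorem 2.** *Let $m\ge2$, and let $l>1$ be rational. Then $(Z_n)$ has a product formula for some offset and type if and only if $(m,l)$ is one of the four pairs (2). If $(m,l)$ is not one of these, nor $(2,\frac43)$ or $(3,\frac32)$, then $\kappa$ is transcendental for every offset and both types.*

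In particular, unweighted tilings can have a product formula only for $m=2$ and $m=4$. We do not evaluate $C$, and we do not classify the offsets that work for the four pairs.

### Explicit constants

The inverse of $\zeta$ is a Schwarz triangle map. With $\mu=1/m$, set
$$\Phi(\lambda)=\lambda^{\mu}\,\frac{{}_2F_1\big(\frac{\mu-\nu}2,\frac{1+\mu+\nu}2;1+\mu;\lambda\big)}{{}_2F_1\big(-\frac{\mu+\nu}2,\frac{1-\mu+\nu}2;1-\mu;\lambda\big)},$$
and let $\lambda_0\in(0,1)$ solve $\Phi(\lambda_0)=x_*\Phi(1)$. Then $x=\Phi(\lambda_0)/\Phi(\lambda)$ and $\zeta=\Phi(\lambda_0)^m(\lambda^{-1}-\lambda_0^{-1})$. Hence
$$r=\frac{\Phi(\lambda_0)^m}{\lambda_0},\qquad z_*=1-\lambda_0,\qquad \rho=\frac{l\,r\,\Phi(\lambda_0)}{\lambda_0\Phi'(\lambda_0)}.$$

For the Aztec triangle, Theorem 1 gives $\rho=2^93^{-9/2}$, $B=32/27$ and $\kappa=-7/48$. For both $(4,2)$ formulas of [CCY] it gives $\kappa=-5/72$. These values agree with Stirling's formula.

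For the partition $(2n-1,\dots,3,1)$ and Type 1, the unweighted counts are $1,6,210,43200,\dots$. Here $\rho\approx5.93$, and $\kappa\approx0.1132$ is transcendental.

### Method

Faber polynomials turn (1) into a section of a fixed matrix $T$ (§§2–3). In logarithmic coordinates, $T$ is a perturbed Wiener–Hopf operator (§4). It usually has a null space, so we prove a Szegő theorem that allows one (§5). We then find the null space by uniformizing $\Delta'$ (§6).

The use of Faber polynomials at a corner is inspired by Johansson and Viklund [JV], and the contours are those of [FO]. An irrational exponent was used as an obstruction for lattice walks in [BRS]. Theorem 1 is an analogue of the Bleher–Fokin asymptotics for the six-vertex model [BF].

Implied constants may depend on $m,l,a$. We assume $s_0\notin\mathbb Z$ in §§4–7.

## 2. The conformal map

The involution
$$\sigma(x)=\frac{1-x}{1+wx}$$
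exchanges $0$ and $1$, and equals $\bar x$ on our circle. The identity
$$|1-x|^2-|x|^2|1+wx|^2=(1+w|x|^2)(1-w|x|^2-2\operatorname{Re}x)$$
shows that $|\sigma(x)|\le|x|$ on and outside the circle.

Put $z=-\zeta/r$. By reflection, the inverse function $X(z)$ maps $\mathbb C\setminus[z_*,\infty)$ conformally onto the part of the sector $|\arg x|<\pi/m$ outside the circle. We have $X(0)=1$. The two sides of $(1,\infty)$ go to the two rays, and the two sides of $(z_*,1)$ go to the arc.

Let $\tilde X=\sigma(X)$. Analytic continuation across $(z_*,1)$ interchanges $X$ and $\tilde X$. Define
$$t=(X/P)^m,\qquad \tilde t=(\tilde X/P)^m .$$
The function $t$ extends to a univalent function on $\mathbb C\setminus[z_*,1]$, with a simple pole at infinity. Straightening the corner at $P$ by a Möbius map and reflecting gives
$$t(z)=1+k_1(z-1)^\theta\big(1+O(|z-1|^\theta)\big),\qquad k_1>0.\tag{3}$$
This expansion may be differentiated. It persists under continuation around $z=1$ through any bounded angle.

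**Lemma 3.** *Let $z\ne1$. Then $|t(z)|>1$ if $|z|\ge1$, and $|\tilde t(z)|<1$ if $|z|\le1$.*

*Proof.* In the upper half-plane, $\arg t$ is bounded and harmonic. Its boundary values equal $\pi$ on $(-\infty,z_*)$, decrease continuously to $0$ on $[z_*,1]$, and then stay $0$. Hence
$$\log t(z)=\text{const}+\int\log(z-s)\,d\pi_1(s)$$
for a probability measure $\pi_1$ on $[z_*,1]$. For $|z|\ge1$ and $z\neq 1$ we have $|z-s|>1-s$. Since $t(1)=1$, the first claim follows.

The function $U=X\tilde X/|P|^2$ is holomorphic off $[1,\infty)$. Its only zero is a simple zero at $0$, and $U(1)=1$. On the upper side of $(1,\infty)$ we have $X=pe^{-i\pi/m}$ with $p$ increasing, and
$$\cot\arg\tilde X=\frac{p^{-1}-wp+(w-1)\cos(\pi/m)}{l\sin(\pi/m)} .$$
This decreases with $p$. So the bounded harmonic function $\arg(U/z)$ has boundary values that vanish on $(-\infty,1)$ and increase on $(1,\infty)$. Therefore
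$$\log (U/z)=\text{const}-\int\log(1-z/s)\,d\pi_2(s)$$
for a finite positive measure $\pi_2$ on $[1,\infty)$. It follows that $|U(z)|<1$ for $|z|\le1$, $z\ne1$. Since $|\tilde X|\le|X|$, we get $|\tilde X|<|P|$. ∎

## 3. An exact reduction

Define $M(z)$ on $\mathbb C\setminus[z_*,\infty)$, positive for $z<0$, by
$$M=(z_*-z)^{1/2}(1-z)^c\quad\text{(Type 1)},\qquad M=-z(1-z)^c\quad\text{(Type 2)}.$$
The functions $M$ and $X^{a+1}$ have the same argument on each side of $(1,\infty)$. So $W=M/X^{a+1}$ is holomorphic off $[z_*,1]$. We have $W(\infty)=r^{-b}$ and
$$W(z)=k_2(z-1)^c\big(1+O(|z-1|^\theta)\big),\qquad k_2>0.\tag{4}$$

Define weighted Faber polynomials $F_k$, of degree $k-1$, by
$$\frac{W(y)t'(y)}{t(y)-q}=\sum_{k\ge1}F_k(q)\,y^{-k}.\tag{5}$$
By Cauchy's formula, $F_k(t(z))=W(z)z^{k-1}+O(1/z)$ at infinity. Put $f_k(x)=x^{a+1}F_k((x/P)^m)$. Its leading coefficient is $(-1)^{k-1}r^{-b-k+1}$.

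For a function $f$ with $f(0)=0$, put
$$h[f]=f(X)-(-1)^\chi f(\tilde X)-\chi f(1).$$
For Type 1, $h[f]$ changes sign across $(z_*,1)$. For Type 2, it has no jump there and vanishes at $z=0$. In both cases $h[f_k]/M$ is holomorphic off $[1,\infty)$. Define the real matrix $T$ by
$$h[f_k]/M=\sum_{j\ge1}T_{jk}z^{j-1}.$$

**Proposition 4.** *For all $n\ge1$,*
$$Z_n=\rho^{\binom n2}B^n\left(\frac{n!\,\Gamma(b)}{\Gamma(n+b)}\right)^{\chi}\det(T_{jk})_{j,k=1}^n .$$

*Proof.* Let
$$S=-\frac1{x\sigma(x)}=\frac{1+wx}{x(x-1)}.$$
Let $\eta=dx/(x(x-1))$ for Type 1 and $\eta=-dS$ for Type 2. Then $S\circ\sigma=S$ and $\sigma^*\eta=-(-1)^\chi\eta$.

Put $N=mi+a$. Substitute $u=1/x$ in (1), and integrate by parts for Type 2. The $(i,j)$ entry becomes
$$\Big(\frac{j+1}{N+1}\Big)^{\chi}\frac1{2\pi i}\oint x^{N+1}S^j\eta,$$
where the contour is a large circle. The prefactors contribute $\big(n!\,\Gamma(b)/(m^n\Gamma(n+b))\big)^\chi$ to the determinant.

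The only finite poles of the integrand are $0$ and $1$. Use $\sigma$ to move the residue at $0$ to $1$. Since $S^jdS$ has no residues, we obtain
$$\frac1{2\pi i}\oint f_kS^j\eta=\operatorname*{Res}_{z=0}\ \frac{h[f_k]}M\,S^j\,M\eta .$$
At $z=0$ we have $S\sim-\rho/(rz)$ and $M\eta\sim\gamma\,dz/z$, where $\gamma=\sqrt{z_*}$ for Type 1 and $\gamma=\rho/r$ for Type 2. So the residue is $\gamma(-\rho/r)^jT_{j+1,k}$ plus a combination of earlier rows of $T$. The passage from the monomials $x^{N+1}$ to the $f_k$ is also triangular. Multiplying the diagonal factors gives the formula. ∎

## 4. The entries of $T$

With $\xi=(s-c)/\theta$, define
$$\phi(s)=\frac{2\sin(\pi s)\cos\pi(s-\xi)}{\sin\pi\xi}=1+\frac{\sin\pi(2s-\xi)}{\sin\pi\xi}.$$
The function $\phi-1$ is holomorphic for $|\operatorname{Re}s-s_0|<\theta/2$. As $|\operatorname{Im}s|\to\infty$, it is $O(e^{-2\pi(1-\theta)|\operatorname{Im}s|/\theta})$.

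**Lemma 5.** *Uniformly in $j,k\ge1$,*
$$T_{jk}=\delta_{jk}+\frac1{2\pi i}\int_{\operatorname{Re}s=s_0}(\phi(s)-1)\,j^{s-1}k^{-s}\,ds+O(j^{c-1}k^{-c-\theta}).$$

*Proof.* By (5), the series $\mathcal T=\sum T_{jk}z^jy^{-k}$ equals
$$\frac{zW(y)t'(y)}{M(z)}\left[\frac{X(z)^{a+1}}{t(y)-t(z)}-\frac{(-1)^\chi\tilde X(z)^{a+1}}{t(y)-\tilde t(z)}-\frac{\chi}{t(y)-t(0)}\right].\tag{6}$$
Put $z=e^{-u}$ and $y=e^{v}$, where $|\arg u|,|\arg v|\le\pi/2+\delta$. Take $\delta>0$ small, and in particular such that $\theta(2\pi+4\delta)<2\pi$. Write $\mathcal E=|u|^{-c}|v|^{c+\theta-1}$.

*Step 1: the local model.* Near $z=1$, the first two terms of (6) are the continuations of
$$\frac{zW(y)t'(y)}{W(z)\,(t(y)-t(z))}$$
from the upper and the lower half-plane. By (3) and (4), their leading part is
$$\mathcal T_0=\theta\,u^{-c}v^{c+\theta-1}\sum_\pm\frac{e^{\mp i\pi c}}{v^\theta-e^{\pm i\pi\theta}u^\theta}.$$
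By the choice of $\delta$, these denominators vanish only when $u+v=0$.

Suppose first that $|u+v|$ is at least a fixed multiple of $|u|+|v|$. Then the denominators are comparable to $(|u|+|v|)^\theta$, and each term has relative error $O((|u|+|v|)^\theta)$. The third term of (6) is $O(\mathcal E)$. So, for some $\varepsilon_0>0$,
$$\mathcal T-\mathcal T_0=O(\mathcal E)\qquad(|u|+|v|\le\varepsilon_0).\tag{7}$$
On $u+v=0$, both $\mathcal T$ and $\mathcal T_0$ have a simple pole with residue 1. Since $t$ is univalent, $\mathcal T$ has no other pole nearby. The maximum principle in $v$, applied in slightly wider sectors, therefore removes the restriction on $|u+v|$ in (7).

*Step 2: contours.* Restrict to $|\operatorname{Im}u|,|\operatorname{Im}v|\le\pi$. By Lemma 3 and compactness, we may decrease $\delta$ so that $t(y)-\tilde t(z)$ stays away from zero when $|u|+|v|\ge\varepsilon_0$. Then $\mathcal T-z/(y-z)$ is holomorphic on the whole region.

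Let $H_j$ be the boundary of $\{|\arg u|<\pi/2+\delta,\ |u|>\varepsilon_1/j\}$, oriented upwards. Let $H_j'$ be its part with $|\operatorname{Im}u|\le\pi$. Cauchy's formula gives
$$T_{jk}-\delta_{jk}=\frac1{(2\pi i)^2}\int_{H_j'}\int_{H_k'}\Big(\mathcal T-\frac1{e^{u+v}-1}\Big)e^{ju+kv}\,dv\,du .$$
Take $\varepsilon_1$ so small that $-\operatorname{Re}(u+v)\gtrsim|u|+|v|$ on the part of $H_j\times H_k$ where $|u|+|v|\ge\varepsilon_0$. On that part $\mathcal T_0=O(\mathcal E)$. Within $H'_j\times H'_k$, the same bound holds there for $\mathcal T$. By scaling,
$$\int_{H_j}\int_{H_k}\mathcal E\,|e^{ju+kv}\,dv\,du|\lesssim j^{c-1}k^{-c-\theta}.$$

*Step 3: replacements.* Each of the following changes costs $O(j^{c-1}k^{-c-\theta})$.

- Replace $\mathcal T$ by $\mathcal T_0$, using (7) and Step 2.
- Replace $1/(e^{u+v}-1)$ by $1/(u+v)$. Their difference is regular at $u+v=0$. So both contours can be moved to the chords joining their endpoints, where the integrand is exponentially small in $j+k$.
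- Replace $H'_j,H'_k$ by $H_j,H_k$. For $\mathcal T_0$, use Step 2. If one variable lies on a tail, the term $1/(u+v)$ integrates to zero over the other full contour, because its pole lies to the right of that contour. The product of two tails is exponentially small in $j+k$.

*Step 4: evaluation.* For $|\arg Y|<\pi$,
$$\frac1{1+Y}=\frac1{2\pi i}\int_{\operatorname{Re}\xi=1/2}\frac{\pi\,Y^{-\xi}}{\sin\pi\xi}\,d\xi .$$
For $u,v>0$, apply this to the two terms of $\mathcal T_0$ and to $1/(u+v)$. Move the last contour to $\operatorname{Re}s=s_0$. The result is
$$\mathcal T_0-\frac1{u+v}=\frac1{2\pi i}\int_{\operatorname{Re}s=s_0}\frac{\pi(\phi(s)-1)}{\sin\pi s}\,u^{-s}v^{s-1}ds+\sum\pm u^{-p}v^{p-1},$$
where the sum runs over finitely many integers $p$. The decay of $\phi-1$ extends this identity to our sectors and justifies interchanging integrals.

By Hankel's formula, the double integral sends $u^{-s}v^{s-1}$ to
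$$\frac{j^{s-1}k^{-s}}{\Gamma(s)\Gamma(1-s)}=\frac{\sin\pi s}{\pi}\,j^{s-1}k^{-s}.$$
The terms with integer $p$ therefore vanish, and the lemma follows. ∎

Put $A_{jk}=(k/j)^{s_0-1/2}T_{jk}$. This matrix has the same principal minors as $T$. By Lemma 5, for some $\varepsilon\in(0,\frac12)$,
$$A_{jk}=\delta_{jk}+\frac{K(\log j-\log k)}{\sqrt{jk}}+O\big((jk)^{-1/2-\varepsilon}\big).\tag{8}$$
Here $K$ is a real Schwartz function with $|K(x)|+|K'(x)|\lesssim e^{-\varepsilon|x|}$. The symbol $\varphi(\omega)=1+\int K(x)e^{-i\omega x}dx$ equals $\phi(s_0+i\omega)$. Since $s_0\notin\mathbb Z$ and $2\nu<1$,
$$\operatorname{Re}\varphi(\theta\omega)=1-\cos(2\pi s_0)\,\frac{\cosh2\pi\nu\omega}{\cosh\pi\omega}>0 .$$

## 5. A Szegő theorem with a null space

We use two classical facts [BS, Chapters 9–10]. Let $K$ be a Schwartz function whose symbol $\varphi$ has no zeros and has winding number zero. Let $\mathcal C=I+K*{}$ act on $L^2(\mathbb R)$.

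- **Kac–Akhiezer formula.** As $L\to\infty$, the determinant of the compression of $\mathcal C$ to $L^2(0,L)$ is asymptotic to $C_0e^{\kappa_0L}$. Here $C_0\neq0$ and $\kappa_0=\frac1{2\pi}\int\log\varphi(\omega)\,d\omega$.
- **Wiener–Hopf factorization.** The compression of $\mathcal C^{-1}$ to $L^2(0,\infty)$ has inverse $\mathcal C_+\mathcal C_-$. Both $\mathcal C_-$ and the transpose of $\mathcal C_+$ are invertible operators of the form $f\mapsto f+\int_0^\infty g(y)f(\cdot+y)\,dy$ with $g\in L^1$.

**Lemma 6.** *Let $A$ be any real matrix satisfying (8), with $K$ as there and $\operatorname{Re}\varphi>0$. Then $A$ is Fredholm of index zero on $\ell^2$.*

*Suppose that $\ker A$ and $\ker A^{\mathsf T}$ have bases $v^{(i)}$ and $u^{(i)}$, $1\le i\le d$, with*
$$v^{(i)}_k\sim k^{-1/2-\alpha_i},\qquad u^{(i)}_j\sim j^{-1/2-\beta_i}.$$
*Suppose that the $\alpha_i>0$ are distinct and the $\beta_i>0$ are distinct. Then, for some $C\neq0$,*
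$$\det(A_{jk})_{j,k=1}^n\sim C\,n^{\kappa_0-\sum_i(\alpha_i+\beta_i)} .$$

*Proof.* Embed $\ell^2$ in $L^2(0,\infty)$ by sending the $j$-th basis vector to the normalized indicator of $[\log j,\log(j+1))$. Extend $A$ by the identity on the orthogonal complement. By (8), $A=\mathcal W+E$, where $\mathcal W$ is the compression of $\mathcal C$ and $E$ has an integral kernel $O(e^{-\varepsilon(x+y)})$. The operator $\mathcal W$ is coercive and $E$ is Hilbert–Schmidt. So $A$ is Fredholm of index zero.

Let $L=\log(n+1)$, let $\Pi$ be the projection onto $L^2(0,L)$, and let $Q=I-\Pi$. A subscript $L$ denotes compression by $\Pi$. Our determinant is $\det A_L$. By coercivity, $\mathcal W_L^{-1}\Pi$ is uniformly bounded and tends strongly to $\mathcal W^{-1}$.

*The case $d=0$.* The operator $Y_L=\mathcal W_L^{-1}E_L$ is trace class. It tends to $\mathcal W^{-1}E$ in Hilbert–Schmidt norm.

Its trace also converges. To see this, put $\mathcal K=\mathcal W-I$ and write $Y_L=E_L-\mathcal W_L^{-1}\mathcal K_LE_L$. The trace
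$$\operatorname{tr}E_L=\sum_{j\le n}(A_{jj}-1)-LK(0)$$
converges by (8). The product $\mathcal K_LE_L=(\mathcal Ke^{-\varepsilon x/2})_L(e^{\varepsilon x/2}E)_L$ converges in trace norm, because both factors converge in Hilbert–Schmidt norm.

Hence $\det A_L/\det\mathcal W_L=\det_2(I+Y_L)\,e^{\operatorname{tr}Y_L}$ converges. The limit is nonzero because $A$ is invertible. The Kac–Akhiezer formula finishes this case. The norm convergence of $Y_L$ also shows that $A_L^{-1}$ is uniformly bounded for large $L$.

*The general case.* Choose finitely supported sequences $p_i,p_i'$ with $\langle u^{(i)},p_j\rangle=\langle p'_i,v^{(j)}\rangle=\delta_{ij}$. Put
$$G=A+\sum_i p_i\langle p_i',\cdot\,\rangle .$$
Then $Gv^{(j)}=p_j$ and $G^{\mathsf T}u^{(i)}=p'_i$. The operator $G$ is injective and satisfies (8), so the case $d=0$ applies to it. For large $n$,
$$\frac{\det A_L}{\det G_L}=\det\big(\delta_{ij}-\langle p_i',G_L^{-1}p_j\rangle\big)=\det\big\langle Qu^{(i)},\Sigma_L(G)\,Qv^{(j)}\big\rangle ,$$
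where $\Sigma_L(G)=G-GG_L^{-1}\Pi G$. We used that $\Pi$ annihilates $\Sigma_L(G)$ on both sides.

The difference $D=G-\mathcal W$ is compact, so $QD$ and $DQ$ tend to zero in norm. Since $Q\mathcal W\mathcal W_L^{-1}\Pi$ tends to zero strongly, $Q\mathcal W\mathcal W_L^{-1}\Pi D$ tends to zero in norm. Together with $G_L^{-1}=\mathcal W_L^{-1}-\mathcal W_L^{-1}D_LG_L^{-1}$, these facts give
$$\|\Sigma_L(G)-\Sigma_L(\mathcal W)\|\to0 .$$

Now translate by $-L$. By coercivity, $\Sigma_L(\mathcal W)$ tends strongly to the Schur complement of $\mathcal C$ onto $L^2(0,\infty)$. This is the inverse of the compression of $\mathcal C^{-1}$, namely $\mathcal C_+\mathcal C_-$. The translates of $n^{\alpha_j}Qv^{(j)}$ and $n^{\beta_i}Qu^{(i)}$ tend in $L^2$ to $e^{-\alpha_jx}$ and $e^{-\beta_ix}$.

These exponentials are eigenfunctions of $\mathcal C_-$ and $\mathcal C_+^{\mathsf T}$, with nonzero eigenvalues $e_j$ and $e_i'$. So the $(i,j)$ entry above is
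$$n^{-\alpha_j-\beta_i}\Big(\frac{e_je_i'}{\alpha_j+\beta_i}+o(1)\Big).$$
The Cauchy determinant $\det\big(1/(\alpha_j+\beta_i)\big)$ is nonzero, which proves the lemma. ∎

## 6. The null spaces

We return to our matrix $A$. Note that $s_0>-1$.

**Lemma 7.** *The hypotheses of Lemma 6 hold with the following data.*

- *If $s_0>0$, then $d=\lfloor s_0\rfloor$, $\alpha_i=s_0-i$ and $\beta_i=\frac{\theta}{1-\theta}(s_0-i)$.*
- *If $s_0<0$, then $d=1$, $\alpha_1=-\frac{\theta}{1-\theta}s_0$ and $\beta_1=-s_0$.*

*Proof.* We work with $T$. The null vectors of $A$ and $A^{\mathsf T}$ correspond to the solutions of
$$Tv=0,\quad\sum k^{1-2s_0}|v_k|^2<\infty,\qquad\text{and}\qquad T^{\mathsf T}u=0,\quad \sum j^{2s_0-1}|u_j|^2<\infty .$$
The exponents are read from $v_k\sim k^{s_0-1-\alpha}$ and $u_j\sim j^{-s_0-\beta}$. The two solution spaces have the same dimension, since the index is zero.

Let $v$ be a solution. By Cauchy–Schwarz,
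$$\sum_{N\le k<2N}|v_k|\lesssim N^{s_0}.\tag{9}$$

*Step 1: Faber estimates.* Extract $F_k$ from (5) by integrating over a loop around $[z_*,1]$. The loop consists of an arc $|y-1|\asymp1/k$, two short segments $\arg(y-1)=\pm7\pi/8$, and a fixed curve in the open unit disc. By (3) and (4),
$$\oint|W(y)t'(y)y^{k-1}dy|\lesssim k^{-c-\theta}.$$

Let $\Omega=\mathbb C\setminus t(\{|z|\ge1\})$. This is a Jordan domain, and it contains the unit disc by Lemma 3. Taking the loop close to the unit circle gives $F_k=O(k^{-c-\theta})$ locally uniformly in $\Omega$. By (9), $F=\sum v_kF_k$ is holomorphic in $\Omega$. Put $f(x)=x^{a+1}F((x/P)^m)$.

Next let $q=(x/P)^m\ne1$, where $x$ lies in the closure of $\Delta'$ or of its mirror image. Then $|\arg(q-1)|\ge\pi\theta-o(1)$ as $q\to1$. So $|t(y)-q|\gtrsim|1-q|+k^{-\theta}$ on the loop. Summing with (9) gives
$$|F(q)|\lesssim|1-q|^{-1/2}.\tag{10}$$

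Finally, put $R_k(z)=F_k(t(z))/W(z)-z^{k-1}$. If $z$ lies outside the loop, then
$$R_k(z)=\frac1{2\pi i\,W(z)}\oint\frac{W(y)t'(y)y^{k-1}}{t(y)-t(z)}\,dy .$$
Hence $R=\sum v_kR_k$ is holomorphic off $[0,1]$ and vanishes at infinity.

Let $z$ be near $1$, with $|\arg(z-1)|\le3\pi/4$ and $\varrho=|z-1|$. If $k\varrho\ge1$, choose the arc so that $z$ is outside the loop. This gives $|R_k|\lesssim(k\varrho)^{-c-\theta}$. If $k\varrho<1$, choose it so that $z$ is inside. This gives $F_k(t(z))=O(k^{-c})$, and so $|R_k|\lesssim1+(k\varrho)^{-c}$. By (9),
$$|R(z)|\lesssim1+|z-1|^{-s_0}\qquad(|\arg(z-1)|\le3\pi/4).\tag{11}$$
By (9) again, $V(z)=\sum v_kz^{k-1}$ obeys the same bound in the complementary sector. In the unit disc slit along $[0,1]$,
$$V(z)=F(t(z))/W(z)-R(z).\tag{12}$$

*Step 2: identifying $f$.* The equation $Tv=0$ says that $h[f]=0$ for $|z|<1$. On the circular arc this means that $f(x)=f(\bar x)$ for Type 1, and that $f(x)+f(\bar x)$ is constant for Type 2.

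Let $\tau$ map $\Delta'$ conformally onto the upper half-plane, sending $0,x_*,P$ to $0,1,\infty$. Extend it by reflection in $(0,x_*)$, and regard $f$ as a function of $\tau$. Then $\tau^{-b}f$ is holomorphic off $[1,\infty)$. Near $\tau=1$, $f$ is holomorphic in $(1-\tau)^{1/2}$. The relation on the arc therefore shows that
$$g=\tau^{-b}f\quad\text{(Type 1)},\qquad g=\tau^{1-b}(1-\tau)^{1/2}\,\frac{df}{d\tau}\quad\text{(Type 2)}$$
is entire.

Near $P$ we have $|\tau|\asymp|x-P|^{-1/(1-\theta)}$. So (10) gives $f=O(|\tau|^{(1-\theta)/2})$. This bound persists under continuation across the cuts, so Cauchy's estimate applies to $df/d\tau$. In both cases $g=O(|\tau|^{-s_0})$.

By Liouville's theorem, $g=0$ if $s_0>0$, and $g$ is constant if $s_0<0$. If $g=0$, then $F=0$, since $f$ vanishes at $x=0$.

*Step 3: the case $F=0$.* By (12), $V$ extends holomorphically to the sphere minus $\{1\}$ and vanishes at infinity. By (11), it is a combination of the functions $(1-z)^{-i}$ with $1\le i<s_0$. So $v_k$ lies in the span of the sequences $k^{i-1}$ with $1\le i<s_0$.

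*Step 4: $s_0>0$.* By Steps 2 and 3, the right null space lies in the span of $1,k,\dots,k^{d-1}$, where $d=\lfloor s_0\rfloor$. It suffices to construct $d$ left null vectors with the stated exponents. Equality of dimensions then shows that both lists are bases.

The side of $\Delta'$ from $x_*$ to $P$ is parametrized both by $z\in(z_*,1)$ and by $\tau\in(1,\infty)$. For $1\le i\le d$, put
$$\Psi_i=\tau^{i-b}(\tau-1)^{\chi/2},\qquad u_j^{(i)}=\int_{z_*}^1z^{j-1}M\,d\Psi_i ,$$
using the lower boundary value of $M$. As $z\to1$, we have $\tau\sim\text{const}\,(1-z)^{-\theta/(1-\theta)}$. Hence
$$\frac{d\Psi_i}{dz}\sim\text{const}\,(1-z)^{\beta_i+\theta/2-1},\qquad u^{(i)}_j\sim\text{const}\cdot j^{-s_0-\beta_i},$$
with nonzero constants.

The absolute integrals obey the same bound, so we may sum under the integral:
$$\sum_ju^{(i)}_jT_{jk}=\int h[f_k]\,d\Psi_i .$$
For Type 2, the constant in $h[f_k]$ contributes nothing, because $\Psi_i$ vanishes at both endpoints. In both types, what remains is a multiple of the integral of the jump across $(1,\infty)$ of
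$$f_k\cdot\frac d{d\tau}\big(\tau^{i-b}(1-\tau)^{\chi/2}\big).$$
This function is holomorphic off $[1,\infty)$ because $i\ge1$. At infinity it is $O(|\tau|^{i-c-3/2})$, and $i<s_0<c+\frac12$. The integral is therefore zero by Cauchy's theorem.

*Step 5: $s_0<0$.* Now $c<0$, so $h[f_k]/M\to0$ as $z\uparrow1$. Each column of $T$ is absolutely summable, because the columns of $A$ lie in $\ell^2$ and $s_0<0$. By Abel's theorem, $u_j=1$ is a left null vector. Its exponent is $\beta_1=-s_0$.

By Steps 2 and 3, the right null space has dimension at most one. So it is spanned by one vector $v$, for which $g$ is a nonzero constant. It remains to find the decay of $v$.

Use $q=(x/P)^m$ as a coordinate near $P$. As in (3), $\tau$ continues around $q=1$, with $\tau\sim\text{const}\,(1-q)^{-1/(1-\theta)}$. In both types, $df/d\tau\sim\text{const}\cdot\tau^{c-1/2}$. So $f$ continues to $|\arg(1-q)|\le\pi$ near $q=1$, and
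$$\frac{df}{dq}\sim\text{const}\,(1-q)^{-\xi_0-1},\qquad \xi_0=\frac{c+1/2}{1-\theta}=\frac12+\frac{s_0}{1-\theta}.$$
We have $-1<\xi_0<\frac12$, because $c+\frac12\ge\frac1m-\frac12>\theta-1$. Integrate $df/dq$ around a small circle about $q=1$. Since $\int_{-\pi}^{\pi}e^{-i\xi_0\psi}d\psi\ne0$, the jump of $F$ across $q>1$ is asymptotic to a nonzero multiple of $(q-1)^{-\xi_0}$.

By $h[f]=0$ and Lemma 3, $F(t(z))$ also continues across every point $z\neq1$ of the unit circle. So (12) continues $V$ to a disc of radius greater than 1, slit along $[1,\infty)$. It is bounded near $1$, by (11) and $\xi_0<\frac12$. Its jump across the slit is asymptotic to a nonzero multiple of $(z-1)^{-c-\theta\xi_0}$.

Cauchy's formula now gives $v_k\sim\text{const}\cdot k^{c+\theta\xi_0-1}$ with a nonzero constant. Hence $\alpha_1=\theta(\frac12-\xi_0)=-\theta s_0/(1-\theta)$. ∎

## 7. Proof of Theorem 1

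Let $\mathrm B_2(s)=s^2-s+\frac16$, and let $\{\cdot\}$ denote the fractional part. For real $\alpha$ and $\lambda>0$, expanding the logarithm gives
$$\frac1{2\pi}\int_{\mathbb R}\Big(\log|2\sin\pi(\alpha\pm i\lambda\omega)|-\pi\lambda|\omega|\Big)d\omega=-\sum_{k\ge1}\frac{\cos2\pi k\alpha}{2\pi^2\lambda k^2}=-\frac{\mathrm B_2(\{\alpha\})}{2\lambda}.$$
Our symbol is
$$\varphi(\omega)=\frac{2\sin\pi(s_0+i\omega)\cdot2\sin\pi\big(s_0-i\frac{1-\theta}{\theta}\omega\big)}{2\sin\pi\big(\frac12+\frac{i\omega}\theta\big)} .$$
The terms linear in $|\omega|$ cancel, and $\arg\varphi$ is odd. Therefore
$$\kappa_0=-\frac{\mathrm B_2(\{s_0\})}{2(1-\theta)}-\frac\theta{24}.$$
Since $\mathrm B_2(s+1)-\mathrm B_2(s)=2s$, both cases of Lemma 7 give
$$\sum_i(\alpha_i+\beta_i)=\frac{\mathrm B_2(s_0)-\mathrm B_2(\{s_0\})}{2(1-\theta)} .$$
Now combine Lemma 6, Proposition 4 and $n!/\Gamma(n+b)\sim n^{1-b}$. The resulting constant is nonzero, and it is positive because $Z_n\ge0$. ∎

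## 8. Proof of Theorem 2

Each pair in (2) has a product formula for Type 1 with $a=m-1$; see [CCY, Corollary 1.3 and Theorem 1.4]. We prove the remaining assertions. Throughout, $l$ is rational, so $Z_n$ is rational.

**Step 1: two obstructions.** *If $s_0\notin\mathbb Z$ and $(Z_n)$ has a product formula, then $\kappa$ is rational and some positive integer power of $\rho$ is rational.*

The rational function in the definition takes rational values at infinitely many integers, so it has rational coefficients. By Theorem 1 it tends to $\rho^{d^2}$, which is therefore rational.

Put $y_n=\log\big(Z_n\rho^{-\binom n2}B^{-n}\big)=\kappa\log n+\log C+o(1)$. On the given residue class,
$$y_{n+d}-2y_n+y_{n-d}=a_1n^{-1}+a_2n^{-2}+O(n^{-3}),\qquad a_1,a_2\in\mathbb Q .$$
Since $y_{n+d}-y_n\to0$, we have $a_1=0$. Summing twice gives $\kappa=-a_2/d^2$.

**Step 2: irrational $\nu$.** In this case $s_0\notin\mathbb Z$. The number $(-1)^\nu=e^{i\pi\nu}$ is algebraic. The Gelfond–Schneider theorem says that it would be transcendental if $\nu$ were an algebraic irrational. So $\nu$ is transcendental.

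The exponent $\kappa$ is a rational function of $\theta$ with rational coefficients. This function is not constant, since it behaves like $\theta/12$ at infinity. Hence $\kappa$ is transcendental, and there is no product formula.

**Step 3: rational $\nu$.** Write $\nu=h/k$ in lowest terms. Then $k>m$ and
$$l=\frac{4\sin^2(\pi/m)}{4\sin^2(\pi h/k)}.$$
Let $N(k)$ be the geometric mean of the Galois conjugates of $4\sin^2(\pi h/k)=|1-e^{2\pi ih/k}|^2$. Since $l$ is rational, $l=N(m)/N(k)$.

Evaluating the cyclotomic polynomial at 1 gives $N(p^e)=p^{2/(p^e-p^{e-1})}$ for prime powers, and $N(k)=1$ otherwise. Thus $N(2)=4$, $N(3)=3$ and $N(4)=2$. For $k\ge5$, $N(k)$ is $1$ or a prime raised to an exponent in $(0,\frac12]$.

If $m\ge5$, rationality of $l$ forces $l=1$, which is excluded. If $m\le4$, it forces $N(k)\in\{1,2,3\}$. As $l>1$, only the four pairs (2) and the pairs $(2,\frac43)$ and $(3,\frac32)$ remain.

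For these last two pairs $\nu=\frac13$ and $\nu=\frac14$ respectively, so Theorem 1 applies to every offset and type. We show that a power of $\rho$ is a real quadratic number whose conjugate has a different absolute value. Then no positive power of $\rho$ is rational, and Step 1 completes the proof.

**Step 4: the pair $(2,\frac43)$.** For $m=2$, the substitution $x=w^{-1/2}\cot\psi$ turns $\Delta$ into a half-strip of width $\pi\theta/2$. The point $x=1$ corresponds to $\psi=\pi\nu$. Hence
$$\zeta=\frac{\cot^2(\psi/\theta)-\cot^2(\pi\nu/\theta)}{w\theta^2},\qquad \rho=\frac{2\cos(\pi\nu/\theta)}{\sqrt w\,\theta^3\sin^3(\pi\nu/\theta)} .$$
For $l=\frac43$ we have $\pi\nu/\theta=2\pi/5$. So $\rho^2$ is a nonzero rational multiple of $\cos^2(2\pi/5)/\sin^6(2\pi/5)\in\mathbb Q(\sqrt5)$. Conjugation replaces $2\pi/5$ by $4\pi/5$ and strictly increases this number.

**Step 5: the pair $(3,\frac32)$.** Here $\theta=\frac34$ and $x_*=\sqrt6-2$. Let $y(x)$ map $\Delta$ onto the upper half-plane, sending $P,x_*,\infty$ to $0,1,\infty$. We identify $y$ by Klein's pull-back method. Put
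$$J(x)=\frac{(x^6-20x^3-8)^4}{256\,x^3(1-x^3)^3(8+x^3)^3},\qquad \mathcal R(y)=\frac{y^3(y-28)^4}{(144-56y-7y^2)^3}.$$
Over the same denominators, the numerators of $J-1$ and $\mathcal R-1$ are
$$(x^6+8)^2(x^6+88x^3-8)^2\qquad\text{and}\qquad(y-1)(y^3+116y^2-144y+1728)^2 .$$
By the Riemann–Hurwitz formula, both maps are branched only over $0,1,\infty$. So each branch of $J^{-1}\circ\mathcal R$ is locally univalent except at $y=0,1,\infty$, where its exponents are $\frac34,\frac12,\frac13$. It therefore has the same Schwarzian derivative as $x(y)$, and is a Möbius transform of $x(y)$.

Choose the branch that tends to $+\infty$ with $y$. Its cube, like $x(y)^3$, has a simple pole at $y=\infty$. So the Möbius map commutes with rotation by $2\pi/3$, and the branch is a positive multiple of $x(y)$. The only positive solution of $J=1$ is $x_*$, so this multiple is 1. Thus $J(x)=\mathcal R(y(x))$.

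It follows that $y_0=y(1)$ is the pole $16/\sqrt7-4$ of $\mathcal R$. Comparing the two sides at infinity gives $\zeta=\frac{256}{343}(y-y_0)$. Comparing the triple poles at $x=1$ gives
$$y'(1)^3=\frac{256}{27}\cdot\frac{y_0^3(28-y_0)^4}{(32\sqrt7)^3}.$$
So $\rho^3$ is a nonzero rational multiple of $(4-\sqrt7)^3(2\sqrt7-1)^4$. The conjugate of this number is $(4+\sqrt7)^3(2\sqrt7+1)^4$, which is larger. ∎
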